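\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\tM}{t\mathcal{M}^\circ}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sms}{\mathrm{ss}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
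\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}

\begin{document}

\title{Fibre Functors on $t$-Motifs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Tannakian duality from analytically trivial $t$-motifs to all
$t$-motifs, over any field $K$ and in any characteristic. If $k'$ is the
algebraic closure in $K$ of the finite field $k$, then there is a fibre functor
over $k'(t)$, and there is one over a finite extension of $k(t)$ if and only if
that extension contains $k'$. In particular the category is neutral if and only
if $k'=k$, which answers a question of Taelman. The group of components of the
resulting Galois group is an inner form of the absolute Galois group of $K$.
\end{abstract}

\maketitle

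\section{Introduction}

Fix a finite field $k$ of order $q$ and characteristic $p$, a field
$K\supset k$ and an element $\theta\in K$. Let $\tau$ be the endomorphism of
$K[t]$ that raises the coefficients to the $q$-th power. An \emph{effective
$t$-motif} over $K$ is a free $K[t]$-module of finite rank with a
$\tau$-semi-linear map $\sigma$ whose determinant is a non-zero constant times a
power of $t-\theta$. The notion is essentially Anderson's \cite{And}. After
inverting the Carlitz motif and the isogenies one obtains a rigid abelian
$k(t)$-linear tensor category $\tM(K)$, see \cite[\S\S 2--3]{Tae}.

Suppose that $\theta$ is transcendental over $k$. For algebraically closed $K$,
Papanikolas \cite{Pap} showed that the \emph{analytically trivial} $t$-motifs
are the representations of an affine group scheme over $k(t)$. Taelman
\cite{Tae} extended this to arbitrary $K$, and identified the group of
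components with the absolute Galois group $G_K$. He left open whether the whole
category $\tM(K)$ has a fibre functor over $k(t)$ \cite[\S 3.2]{Tae}.

Some cases are easy or known. If $K=k$ one can forget $\sigma$, and if
$K=k(\theta)$ with $\theta$ transcendental one can reduce modulo $t-\theta$.
Over algebraically closed fields the division algebras in Drinfeld's
classification \cite{Dri88} prevent neutrality, and the category is listed as
non-neutral in \cite{HJ}. The gerbes that occur over $\bar k$ are studied in
\cite{AH}, \cite{HK} and \cite{Iak}.

In this paper we answer the question for every $K$ and every $\theta$. Let $k'$
be the algebraic closure of $k$ in $K$. We prove the following.
\begin{enumerate}
\item[i.] \emph{The category $\tM(K)$ has a fibre functor over $k'(t)$.}
(Theorem \ref{exist})
\item[ii.] \emph{Let $E$ be a finite extension of $k(t)$, or of $\ell(t)$ with
$\ell$ algebraic over $k$. Then $\tM(K)$ has a fibre functor over $E$ if and
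only if $k'$ embeds in $E$. In particular $\tM(K)$ is the category of
representations of an affine group scheme over $k(t)$ if and only if $k'=k$.}
(Theorem \ref{main})
\item[iii.] \emph{The automorphism group of any fibre functor on $\tM(K)$ is
geometrically reduced, and its group of components is an inner form of $G_K$.}
(Theorem \ref{components})
\end{enumerate}
So neither analytic triviality nor generic characteristic is needed for the
duality, and the only obstruction is the field of constants. The new fibre
functors over $k(t)$ never extend the analytic one (Corollary \ref{noext}).

Most of the work goes into the first statement. The fibre functors are not
obtained by specialisation: $K$ may be the function field of a curve without
rational points. Nor is it enough to treat one $t$-motif at a time, since fibre
functors on finitely generated subcategories need not fit together. (For motifs
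over $\mathbf{F}_p$ a heuristic of Kontsevich suggests that they do not, see
\cite{Mil}.) We determine enough of the structure of the Galois group to pass
to the limit. Its semisimple part is simply connected, and its commutative part
is built from a pro-torus with divisible character group, Weil restrictions of
$\Gm$ and a unipotent group. We then lift a fibre functor on the Artin
$t$-motifs through these layers. Since $k(t)$ is imperfect, this uses the
classification of pseudo-reductive groups by Conrad, Gabber and Prasad, besides
theorems of Douai and Harder on semisimple groups.
(\S\ref{secgroup}, \S\ref{secneutral} and \S\ref{secconstr})

\subsection{Notation}
We write $F=k(t)$ and fix $\bar k\subset F^s\subset\bar F$ and
$\bar k\subset K^s\subset\bar K$, where $(-)^s$ is a separable and
$\overline{(-)}$ an algebraic closure. The extension of $k$ of degree $n$ is
$k_n$. The absolute Galois group of a field $E$ is $G_E$, and $\Res$ is Weil
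restriction. An \emph{algebraic group} is an affine group scheme of finite type.
A homomorphism is called surjective if it is faithfully flat. Cohomology is flat
cohomology.

\section{{\it t}-Motifs and $\varphi$-Spaces}

\subsection{Gerbes}

\begin{void}
We recall the dictionary of \cite{Del} and \cite[\S 3]{DM}. The fibre functors
of a Tannakian category over a field $E$ form an affine gerbe $\cG$ over $E$,
which determines the category. The gerbe is \emph{neutral} if
$\cG(E)\neq\emptyset$. For $E'/E$ finite, $\cG_{E'}$ belongs to the category of
objects with an action of $E'$.

The \emph{group} of $\cG$ is the automorphism group scheme of a point over some
extension field. Its geometric properties do not depend on the point. If it is
commutative it descends canonically to a group $A$ over $E$, the \emph{band}. If
moreover $A$ is algebraic, then $\cG$ is neutral if and only if its class in
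$H^2(E,A)$ vanishes, and in that case $H^1(E,A)$ acts simply transitively on the
isomorphism classes in $\cG(E)$.
\end{void}

\begin{void}
A Tannakian subcategory (always full and closed under sub-quotients) corresponds
to a \emph{quotient} $\cG\to\cH$, that is, a morphism which is surjective on
groups. Every affine gerbe is the filtered limit of its quotients of finite
type. The \emph{fibre} of a quotient over a point of $\cH(E)$ is a gerbe over
$E$ whose group is the kernel. The point lifts to $\cG(E)$ if and only if the
fibre is neutral.

A gerbe of finite type with smooth group has exactly one isomorphism class of
$E^s$-points. Normal subgroups of their automorphism groups that are compatible
with isomorphisms and with Galois conjugation define a quotient.
\end{void}

\subsection{$\varphi$-Spaces}

We work in a larger category, which does not depend on $\theta$. Over $\bar k$
it is the one introduced by Drinfeld \cite{Dri88}.

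\begin{definition}
A \emph{$\varphi$-space} over $K$ is a finite dimensional $K(t)$-vector space
$M$ with a $\tau$-semi-linear map $\sigma:M\to M$ whose image spans $M$.
\end{definition}

The $\varphi$-spaces form a Tannakian category $\Phi(K)$ over $K(t)^\tau=F$, and
forgetting $\sigma$ is a fibre functor over $K(t)$. We denote its gerbe by
$\cG_K$.

\begin{proposition}\label{sub}
$\tM(K)$ is a Tannakian subcategory of $\Phi(K)$. If $K'/K$ is purely
inseparable then $\Phi(K)\to\Phi(K')$ is an equivalence.
\end{proposition}

\begin{proof}
The functor $M\mapsto M(t)=M\otimes_{K[t]}K(t)$ is fully faithful
\cite[\S 3.1]{Tae}. If $M$ is effective and $N\subset M(t)$ is a subobject, then
$N\cap M$ and $M/(N\cap M)$ are free, and the product of the determinants of
$\sigma$ on them is the determinant on $M$. So both are effective $t$-motifs.
The general case follows by twisting.

A $\varphi$-space over $K'$ is isomorphic to its pull-back under $\tau^n$, which
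is defined over $K$ for large $n$. The matrix $f$ of a morphism over $K'$
between objects of $\Phi(K)$ satisfies $f=S_2\tau(f)S_1^{-1}$, with $S_1$ and
$S_2$ over $K(t)$. Iterating shows that $f$ has entries in $K(t)$.
\end{proof}

\subsection{Artin {\it t}-Motifs}

\begin{void}\label{artin}
By Galois descent, $M\mapsto V=(M\otimes_K K^s)^\sigma$ identifies the
$\varphi$-spaces that become trivial over $K^s$ with the finite dimensional
discrete representations of $G_K$ over $F$. Such a representation has a stable
$k[t]$-lattice, so these $\varphi$-spaces are $t$-motifs. They are the
\emph{Artin $t$-motifs} of \cite[\S 4]{Tae}, and they define a quotient
\[ \cG_K\longrightarrow BG_K. \]
Every point of $BG_K$ over a field $E\supset F$ is given by a continuous
homomorphism $\rho:G_E\to G_K$, the fibre functor being
$V\mapsto(V\otimes_F E^s)^{G_E}$. Forgetting $\sigma$ corresponds to the natural
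map $G_{K(t)}\to G_K$. We write $\cG^\rho$ for the fibre of $(\cG_K)_E$ over
$\rho$.
\end{void}

\begin{proposition}\label{twist}
$\cG^\rho$ is the twist by $\rho$ of $(\cG_{\bar K})_E$, for the natural action
of $G_K$ on $\cG_{\bar K}$.
\end{proposition}

\begin{proof}
(Compare \cite[\S 4.2]{Tae}.) It suffices to identify the fibre over the trivial
torsor, with its $G_K$-action. Let $K'/K$ be finite and Galois. Then
$(K'(t),\tau)$ is an algebra in $\Phi(K)$, corresponding to the algebra of
functions on $\Gal(K'/K)$. The fibre of $\cG_K\to B\Gal(K'/K)$ over the trivial
torsor is the spectrum of this algebra over $\cG_K$. Its Tannakian category is
therefore the category of $K'(t)$-modules in $\Phi(K)$, which is $\Phi(K')$. In
the limit we obtain $\Phi(K^s)$, and this is $\Phi(\bar K)$ by \ref{sub}.
\end{proof}

\section{The Structure of the Galois Group}\label{secgroup}

In this section $\cG=\cG_{\bar K}$ and $L=\bar K(t)$. For a finite extension
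$E/F$ let $Y_E$ be the smooth projective curve over $k$ with function field $E$,
and put $L_E=L\otimes_F E$. This is the product of the function fields of the
components of $Y_E\times_k\bar K$, and $\tau$ extends to an $E$-linear
automorphism of it. If $H$ is an algebraic group over $E$, then a morphism
$\cG_E\to BH$ is the same as an $H$-torsor $Q$ over $L_E$ with an isomorphism
$\tau^*Q\cong Q$.

\subsection{Connected Components}

\begin{proposition}\label{smooth}
The group of $\cG$ is geometrically reduced and connected.
\end{proposition}

For analytically trivial objects this is in \cite{Pap} and \cite{Tae}. The proof
of connectedness in \cite{Tae} rests on the Tate conjecture. We use an argument
of Drinfeld \cite[\S 1]{Dri87} instead.

\begin{proof}
Over a finite extension $E/F$ any quotient of finite type takes the form
$\cG_E\to BG$. Let $\Spec R$ be the corresponding torsor over $L_E$, with its
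semi-linear automorphism $\sigma$. The ring $R$ is the image of the regular
representation $\cO(G)$ under a fully faithful functor whose image is closed
under subobjects. Hence $R^\sigma=E$, and the only ideals $I$ with
$\sigma(I)=I$ are $0$ and $R$. In particular $R$ is reduced.

The same holds over every finite extension of $E$, so $R\otimes_E\bar F$ is
reduced. The local rings of $L\otimes_F\bar F$ are algebraic field extensions of
$\bar K(t^{1/p^\infty})$, and so are perfect. Thus $G$ has a reduced torsor over
a perfect field, and is smooth.

For connectedness replace $G$ by $G/G^0$, so that $R$ is finite over $L$. Let
$W_n$ be the set of $f\in R$ such that $f$ is integral over $\bar K[t]$ and
$t^{-n}f$ is integral over $\bar K[t^{-1}]$. This is the space of sections of
$\cO(n)$ on the normalisation of $\mathbf{P}^1_{\bar K}$ in $R$. So it has
finite dimension over $\bar K$, and for large $n$ it spans $R$ over $L$. As
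$\sigma$ is bijective on $W_n$, Lang's Theorem shows that $W_n$ is spanned by
invariants. Hence $R=L\cdot R^\sigma=L_E$ and $G$ is trivial.
\end{proof}

\begin{theorem}\label{components}
Let $\omega$ be a fibre functor on $\tM(K)$ over a field $E$, with automorphism
group $\Gamma$, and let $\rho:G_E\to G_K$ describe its restriction to the Artin
$t$-motifs. Then $\Gamma$ is geometrically reduced and $\Gamma/\Gamma^0$ is the
inner twist of $G_K$ by $\rho$.
\end{theorem}

\begin{proof}
By \ref{artin} the group $\Gamma$ maps onto this twist. By \ref{sub} the kernel
is the group of a quotient of $\cG^\rho$. It is geometrically reduced and
connected by \ref{twist} and \ref{smooth}.
\end{proof}

\subsection{Simply Connected Covers}

For a smooth connected algebraic group $G$ we write $G^\sms$ for the derived
group of its largest reductive quotient over an algebraic closure. The next
result is an analogue of Tate's theorem on lifting projective Galois
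representations.

\begin{proposition}\label{lift}
Let $\cH$ be a gerbe over an algebraic extension of $F$ that becomes isomorphic
to $\cG$ over $\bar F$. Every quotient of $\cH$ of finite type, with group $G$,
is dominated by one whose group $G_1$ is algebraic and such that
$G_1^\sms\to G^\sms$ factors through the simply connected cover of $G^\sms$.
\end{proposition}

\begin{proof}
Let $H$ be the largest reductive quotient of $G$ over $\bar F$. Choose a central
extension $\tilde H$ of $H$ by a torus $Z$ such that the derived group of
$\tilde H$ is simply connected. These groups and the morphism
$\cG_{\bar F}\to BH$ are defined over a finite extension $E/F$ over which $Z$ is
split. Let $Q$ be the corresponding $H$-torsor over $L_E$.

By Tsen's Theorem $H^2(L_E,Z)=0$, so $Q$ lifts to an $\tilde H$-torsor
$\tilde Q$. As $H^1(L_E,Z)=0$, any two lifts are isomorphic, so
$\tau^*Q\cong Q$ lifts to $\tau^*\tilde Q\cong\tilde Q$. We obtain a lift
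$\cH_{\bar F}\to B\tilde H$. It factors through a quotient of $\cH$ of finite
type that dominates the given one, and yields a homomorphism $G_1\to\tilde H$
over $\bar F$ lifting $G_1\to H$. The unipotent radical of $G_1$ maps into $Z$,
hence trivially. Now pass to derived groups.
\end{proof}

\subsection{Characters}

\begin{void}
Let $S$ be the band of the largest commutative quotient of $\cG$, and $X$ the
character group of $S_{\bar F}$. By \ref{smooth} the group $X$ is torsion-free.
If $A$ is a commutative algebraic group over $F$, then $g\in A(L)$ defines a
morphism $\cG\to BA$ and hence a homomorphism $h_g:S\to A$. This is additive in
$g$ and natural in $A$. Characters correspond to objects of rank one, so that
\[ X=\varinjlim_E\ L_E^\times/(\tau-1)L_E^\times . \]

Call the points of $Y_E(\bar k)$, and divisors supported on them,
\emph{constant}. The other points of $Y_E(\bar K)$ are the $k$-embeddings
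$x:E\to\bar K$. On these $\tau$ acts freely. Let $\Sigma_E$ be the set of orbits
$[x]$. For $g\in L_E^\times$ let $d(g)\in\ZZ[\Sigma_E]$ be the image of the
non-constant part of $\dv(g)$. Pull-back of divisors gives injections
$\ZZ[\Sigma_E]\to\ZZ[\Sigma_{E'}]$ for $E\subset E'$, and we obtain a
$G_F\times G_K$-equivariant homomorphism
\[ d:X\longrightarrow\varinjlim_E\ \ZZ[\Sigma_E]. \]
\end{void}

\begin{proposition}\label{chars}
Each map $d:L_E^\times\to\ZZ[\Sigma_E]$ is surjective. The kernel $X_0$ of $d$
on $X$ is countable and divisible, and its elements are defined over $F^s$.
\end{proposition}

\begin{proof}
Let $J=\Pic^0_{Y_E/k}$. By Lang's Theorem $\tau-1$ is an isogeny of $J$. Given a
non-constant point $x$, choose a constant point $c$ on the same component. Then
$x-c=\dv(g)+(\tau-1)\Delta$ for some $g$ and some divisor $\Delta$, and
$d(g)=[x]$.

Now let $d(g)=0$. Then $\dv(g)-(\tau-1)\Delta$ is constant for some $\Delta$.
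Adding constant points, we may assume that $\Delta$ has degree zero on each
component. The class of $(\tau-1)\Delta$ lies in $J(\bar k)$, hence so does the
class of $\Delta$. So $\Delta-\dv(h)$ is constant for some $h$, and
$gh/\tau(h)$ has constant divisor. It is therefore the product of an element
$g_0\in(\bar k\otimes_k E)^\times$ and a unit on $Y_E\times_k\bar K$. The unit
lies in the image of $\tau-1$, by Lang's Theorem for a torus. Thus $X_0$
consists of the classes of such elements $g_0$, and is countable.

The rest is as in \cite{Dri88}. Suppose that $g_0\in(k_n\otimes_k E)^\times$,
and enlarge $E$ so that it contains $k_n$. Then $k_n\otimes_k E=E^n$, with
$\tau$ permuting the factors cyclically. So the class of $g_0$ depends only on
the product $\pi$ of its coordinates. Denote it by $[\pi,n]$. Passing from $k_n$
to $k_{mn}$ repeats each coordinate $m$ times, whence
\[ [\pi,n]=[\pi^m,mn]=m\,[\pi,mn]. \]
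This proves divisibility. If $m$ is a large power of $p$ then $\pi^m\in F^s$,
which proves the last claim.
\end{proof}

\begin{void}\label{S1}
Consequently $S$ has a quotient $D$ which is a pro-torus with character group
$X_0$. Let $S^1$ be the kernel. Over $\bar F$ a commutative affine group scheme
is the product of a diagonalisable and a unipotent one, so characters of
subgroups extend. Hence the character group of $S^1_{\bar F}$ is
$X/X_0=\varinjlim\ZZ[\Sigma_E]$.

Let $E/F$ be finite and normal, let $O\subset\Sigma_F$ be finite, and let $I$ be
the inverse image of $O$ in $\Sigma_E$. The elements of $I$ are characters of
$S^1$ defined over $E$. With $E^s=EF^s$ they give a homomorphism
\begin{equation}\label{toweil}
 S^1_{F^s}\longrightarrow\big(\Res_{E^s/F^s}\Gm\big)^I .
\end{equation}
\end{void}

\begin{proposition}\label{surj}
The homomorphism \eqref{toweil} is surjective.
\end{proposition}

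\begin{proof}
Put $A=\Res_{E/F}\Gm$. Choose embeddings $x_1,\dots,x_n:E\to\bar K$, one above
each element of $O$, and elements $g_a\in L_E^\times=A(L)$ with $d(g_a)=[x_a]$.
The group $\Aut(E/F)$ acts simply transitively on the fibres of $I\to O$. So
\eqref{toweil} is the base change of $(h_{g_a})_a:S^1\to A^n$.

The elements of $I$ are independent in $X/X_0$, so the cokernel of this map is
unipotent. A non-trivial unipotent group has a non-zero homomorphism to $\Ga$.
It therefore suffices to show that if $\chi_a:A\to\Ga$ are homomorphisms such
that $\sum\chi_a\circ h_{g_a}$ vanishes on $S^1$, then all $\chi_a$ vanish. As
$D$ is a pro-torus, the sum vanishes on $S$. So the extension of $\1$ by $\1$
defined by $\sum\chi_a(g_a)$ splits, that is,
\begin{equation}\label{split}
 \textstyle\sum_a\chi_a(g_a)\in(\tau-1)L .
\end{equation}

Fix $a$ and let $\cO\subset L$ be the local ring at $t=x_a(t)$. It contains $F$.
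For a commutative algebraic $F$-group $A'$ and $g\in A'(L)$ put
\[ \delta(g)=\sum_{i\in\ZZ}\tau^i(g)\ \in\ A'(L)/A'(\cO). \]
Almost all terms vanish, because $x_a(t)$ has an infinite orbit. The map
$\delta$ is natural in $A'$ and kills the image of $\tau-1$. For $A'=A$ its
target is the group of divisors supported above $x_a(t)$, and $\delta$ is the
corresponding component of $d$.

Since $[F:F^p]=p$ we can write $E=F(s)$, and we may assume $s\notin E^p$. (This
is automatic if $E/F$ is inseparable. Otherwise replace $s$ by $s+t$ if
necessary.) The function $z=s-x_a(s)\in L_E^\times$ has a simple zero at $x_a$,
because the zeroes and poles of $ds$ are constant. It is a unit at the other
points above $x_a(t)$, because $s$ generates $E$. So $\delta(g_a)$ is the class
of $z$, while $\delta(g_b)=0$ for $b\neq a$. Applying $\delta$ to \eqref{split}
gives $\chi_a(z)\in\cO$.

Consider the rational function $f(T)=\chi_a(s-T)\in F(T)$. On the affine line it
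can only have a pole at the place $\mathfrak m$ given by the minimal polynomial
of $s$. The embedding $F(T)\to L$ with $T\mapsto x_a(s)$ sends $f$ to
$\chi_a(z)$, and $\cO$ lies over $\mathfrak m$. So $f$ has no pole at
$\mathfrak m$ either. As $\chi_a$ is trivial on $\Gm\subset A$ we also have
$f(T)=\chi_a(1-s/T)$, which vanishes at infinity. Hence $f=0$. Finally, every
element of $A(\bar F)=(E\otimes_F\bar F)^\times$ is a polynomial in $s$, and so
is a product of a scalar and of units $s-c$ with $c\in\bar F$. Therefore
$\chi_a=0$.
\end{proof}

\section{Neutral Gerbes}\label{secneutral}

In this section all gerbes are over $F'=\ell(t)$, where
$k\subset\ell\subset\bar k$.

\subsection{Three Lemmas}

\begin{lemma}\label{tower}
Let $\cH$ be the limit of a sequence of gerbes $\cdots\to\cH_2\to\cH_1$. If for
each $m$ the image of $\cH_{m+1}(F')$ in $\cH_m(F')$ is exactly one isomorphism
class, then $\cH$ is neutral.
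\end{lemma}

\begin{proof}
Choose $\xi_m$ in that class. The image of $\xi_{m+1}$ is isomorphic to $\xi_m$,
and any choice of isomorphisms is a point of $\cH$.
\end{proof}

\begin{lemma}\label{unip}
A gerbe with unipotent group, not necessarily of finite type, is neutral.
\end{lemma}

\begin{proof}
Suppose first that the group is algebraic and non-trivial. Every object of the
Tannakian category is a successive extension of copies of $\1$, so some
extension of $\1$ by $\1$ does not split. It generates a quotient whose band is
a non-trivial subgroup scheme $U\subset\Ga$. As $\Ga/U$ is zero or isomorphic to
$\Ga$, we have $H^2(F',U)=0$, and the quotient has an $F'$-point. The group of
the fibre over it is a proper closed subgroup of the original one. We conclude
by noetherian induction.

The general case follows by a well-known argument of Deligne. By Zorn's Lemma
there is a maximal pair consisting of a Tannakian subcategory and a fibre
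functor $\omega$ on it over $F'$. Adjoin one object to the subcategory. The
extensions of $\omega$ form a gerbe whose group is unipotent and acts faithfully
on that object, hence is algebraic. So $\omega$ extends, and by maximality the
subcategory is everything.
\end{proof}

\begin{lemma}\label{index}
Let $\ell$ be algebraically closed in a field $K_1$. A gerbe with smooth
commutative algebraic band that has a point over $K_1(t)$ is neutral.
\end{lemma}

\begin{proof}
The point is defined over $(R\otimes_\ell F')[1/f]$, for a finitely generated
$\ell$-algebra $R\subset K_1$ and a monic $f\in R[t]$. The variety $\Spec R$ is
geometrically integral. By the Lang--Weil estimates the degrees of its closed
points have greatest common divisor $1$. A closed point of degree $n$ gives a
point of the gerbe over an extension of $F'$ of degree $n$, so $n$ kills the
class of the gerbe.
\end{proof}

\subsection{Perfect Groups}

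\begin{void}\label{cgp}
A smooth connected algebraic group is \emph{pseudo-reductive} if it has no
non-trivial smooth connected unipotent normal subgroup over the base field, and
\emph{perfect} if it equals its derived group. Let $P$ be a perfect
pseudo-reductive group over $F^s$. Since $[F^s:(F^s)^p]=p$, the classification
of Conrad, Gabber and Prasad applies in every characteristic. It gives the
following, see \cite[Thm 10.2.1]{CGP} and the summary in \cite[\S 2.3]{Con}.
\begin{enumerate}
\item[i.] There is a surjection with central kernel $Z$
\[ \tilde P=\prod_a\Res_{E_a/F^s}P_a\longrightarrow P, \]
where $E_a/F^s$ is finite and $P_a$ is a simply connected simple group, a basic
exotic group or a basic non-reduced group over $E_a$. These data are uniquely
functorial for isomorphisms of $P$.
\item[ii.] The factors of $\tilde P$ are perfect and pseudo-reductive, and
$(-)^\sms$ of each is simple and simply connected. Every perfect smooth
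connected normal subgroup of $\tilde P$ is a product of factors. The group $Z$
contains no non-trivial unipotent subgroup scheme (see also
\cite[\S 5.1]{CP}).
\item[iii.] For each $a$ there are a finite extension $B_a/E_a$, a simply
connected simple group $H_a$ over $B_a$ and a surjection $(P_a)_{B_a}\to H_a$,
functorial for isomorphisms, such that $P_a(E_a)\to H_a(B_a)$ is bijective.
(Here $B_a=E_a^{1/2}$ in the non-reduced case, and $B_a=E_a$ otherwise.)
\end{enumerate}
In particular $\tilde P^\sms$ is the simply connected cover of $P^\sms$. We call
$P$ \emph{simply connected} if $\tilde P=P$.
\end{void}

\begin{void}\label{douai}
Over a global function field every gerbe with simply connected semisimple group
is neutral. This is due to Douai \cite{Dou}, see also \cite[\S 5]{GA} and
\cite[Thm A]{Tha}. By Harder \cite{Har} torsors under such groups are trivial,
so the gerbe has exactly one isomorphism class of rational points. Passing to
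the limit, the same holds over any algebraic extension of $F$.
\end{void}

The next Lemma transfers this to pseudo-reductive groups. (Gerbes of finite type
with pseudo-reductive group are studied more generally in \cite{Don}.)

\begin{lemma}\label{sc}
A gerbe whose group is perfect, pseudo-reductive and simply connected has
exactly one isomorphism class of $F'$-points.
\end{lemma}

\begin{proof}
Let $\cP$ be the gerbe and $P$ the group of an $F^s$-point. Put $B=\prod B_a$,
and let $H$ be the $B$-group with fibres $H_a$. Inner automorphisms of $P$
preserve each factor and $B_a/F^s$ is purely inseparable, so they act trivially
on $B$. By functoriality, $B=B_0\otimes_{F'}F^s$ for a finite reduced
$F'$-algebra $B_0$, and the surjection $P_B\to H$ defines a quotient $\cQ$ of
$\cP_{B_0}$. The groupoids $\cP(F^s)$ and $\cQ(B)$ each have one isomorphism
class, and $P(F^s)\to H(B)$ is bijective. So $\cP(F^s)\to\cQ(B)$ is an
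equivalence, and by Galois descent so is $\cP(F')\to\cQ(B_0)$. Now apply
\ref{douai}.
\end{proof}

\begin{lemma}\label{cover}
Let $P_1\to P$ be a surjection of perfect pseudo-reductive groups over $F^s$. If
$P_1^\sms\to P^\sms$ factors through $\tilde P^\sms$, then $P_1\to P$ lifts
uniquely to $\tilde P$, and the lift is surjective.
\end{lemma}

\begin{proof}
The group $Q=P_1\times_P\tilde P$ is a central extension of $P_1$ by $Z$. Its
commutator map factors through $P_1\times P_1$, and so generates a smooth
connected subgroup $Q'$. This maps onto $P_1$ since $P_1$ is perfect. Over
$\bar F$ there are two homomorphisms $Q'\to\tilde P^\sms$, one through
$\tilde P$ and one through $P_1^\sms$. They agree modulo a finite central
subgroup, hence are equal. So the kernel of $Q'\to P_1$ is a subgroup of $Z$
that maps trivially to $\tilde P^\sms$. It is then unipotent, and therefore
trivial. This gives the lift. It is unique because $P_1$ is perfect, and
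surjective because $\tilde P$ is perfect, $Z$ being central.
\end{proof}

\begin{proposition}\label{perfect}
Let $\cP$ be the filtered limit of quotients $\cP_i$ of finite type with perfect
pseudo-reductive groups $P_i$. Suppose that for each $i$ there is a $j\geq i$
such that $P_j^\sms\to P_i^\sms$ factors through the simply connected cover.
Then $\cP$ is neutral.
\end{proposition}

The index set may be uncountable, so this does not follow from \ref{tower}
alone.

\begin{proof}
By its uniqueness, the lift $P_j\to\tilde P_i$ of \ref{cover} defines a quotient
of $\cP_j$ that dominates $\cP_i$ and has group $\tilde P_i$. So we may assume
that all $P_i$ are simply connected.

Grouping the factors of $P_i$ into Galois orbits $\alpha$ decomposes $\cP_i$ as
a product of quotients $\cP_{i,\alpha}$. By \ref{cgp}.ii a surjection
$P_j\to P_i$ maps each factor either trivially or onto a factor. Distinct
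factors commute, so each factor of $P_i$ is the image of exactly one factor of
$P_j$. Thus the sets of orbits form an increasing system, and
\[ \cP=\prod_\alpha\cP_\alpha,\qquad
   \cP_\alpha=\varprojlim_i\cP_{i,\alpha}, \]
with $\alpha$ running through their union. It suffices to treat one
$\cP_\alpha$.

Choose a point of $\cP_\alpha$ over an algebraically closed field, with group
$\varprojlim P_{i,\alpha}$. The transition maps between the groups
$P_{i,\alpha}^\sms$ are isogenies onto simply connected groups, so they are
purely inseparable. The union of the rings $\cO(P_{i,\alpha}^\sms)$ therefore
lies in the perfect closure of one of them, and has countable dimension. Choose
$i_1\leq i_2\leq\cdots$ such that the corresponding rings exhaust this union.
The gerbe $\varprojlim_m\cP_{i_m,\alpha}$ has an $F'$-point by \ref{sc} and
\ref{tower}. The group of the fibre of $\cP_\alpha$ over this point maps
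trivially to every $P_{i,\alpha}^\sms$. So it is unipotent, and the point lifts
by \ref{unip}.
\end{proof}

\section{Constructing a Fibre Functor}\label{secconstr}

\subsection{Statement}

Let $k'$ be the algebraic closure of $k$ in $K$, and put $F'=k'(t)$. The
surjection $G_K\to G_{k'}$ has a continuous section, since $G_{k'}$ is a closed
subgroup of $\hat\ZZ$ and hence projective. Fix any section, and let $\rho$ be
the composite $G_{F'}\to G_{k'}\to G_K$.

\begin{theorem}\label{exist}
The fibre functor over $k'(t)$ that $\rho$ defines on the Artin $t$-motifs
extends to $\Phi(K)$, and in particular to $\tM(K)$.
\end{theorem}

We have to show that $\cH=\cG^\rho$ is neutral. Let $K_1\subset K^s$ be the
fixed field of the section. Then $k'$ is algebraically closed in $K_1$, and the
restriction of $\rho$ to $G_{K_1(t)}$ is the natural map to $G_K$. By
\ref{artin}, forgetting $\sigma$ therefore gives a point
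$\xi\in\cH(K_1(t))$.

\subsection{The Commutative Quotient}

\begin{proposition}\label{comm}
The largest commutative quotient $\cA$ of $\cH$ is neutral.
\end{proposition}

\begin{proof}
By \ref{twist} the band of $\cA$ is a twist of $S_{F'}$, for which $G_{F'}$ acts
on $X$ through $G_F\times G_K$. Since $d$ is equivariant, the sequence
$1\to S^1\to S\to D\to 1$ can be twisted as well. We keep the same letters for
the twisted groups.

\emph{The quotient with band $D$.} By \ref{chars} the group $X_0$ is a countable
$\QQ$-vector space. So $D$ is the limit of a sequence of quotient tori $D_m$
such that $D_{m+1}\to D_m$ factors through multiplication by the degree of a
finite Galois splitting field of $D_m$. Then $H^1(E,D_{m+1})\to H^1(E,D_m)$ is
zero for every field $E\supset F'$. The quotients of $\cA$ with bands $D_m$ are
neutral by \ref{index}. By \ref{tower} the quotient with band $D$ has an
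$F'$-point $\eta$. Let $\cA^1$ be the fibre of $\cA$ over $\eta$. Its band is
$S^1$.

\emph{The quotients of $\cA^1$ of finite type.} Over $K_1(t)$ the isomorphisms
between $\eta$ and the image of $\xi$ form a $D$-torsor $T$. By the above, $T$
induces the trivial $D_m$-torsor for each $m$. Let $A$ be an algebraic quotient
of $S^1$, and push $S$ out to an extension of $D$ by $A$. Over $K_1(t)$ the
quotient of $\cA^1$ with band $A$ is the gerbe of lifts of $T$ to this
extension. As $A$ is algebraic, the extension is pulled back from some $D_m$, so
$T$ lifts. If $A$ is smooth, it follows from \ref{index} that this quotient is
neutral.

\emph{The limit.} The orbits of $G_K$ on $\Sigma_F$ are finite. For an orbit $O$
and a finite normal extension $E/F$, the surjection \eqref{toweil} is
equivariant for $G_F\times G_K$. It therefore descends to a surjection
\[ S^1\longrightarrow A_{O,E}=\Res_{B/F'}\Gm , \]
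where $B$ is the finite $F'$-algebra of $G_{F'}$-invariants in $(E^s)^I$. We
have $H^1(F',A_{O,E})=\Pic(B)=0$. So the quotient of $\cA^1$ with band $A_{O,E}$
has exactly one isomorphism class of $F'$-points.

Let $E$ run through an increasing sequence with union $\bar F$. The characters
in $I$ at one stage are products of those at the next stage, so the $A_{O,E}$
form a tower of quotients of $S^1$. Let $A_O$ be its limit. By \ref{tower} the
quotient of $\cA^1$ with band $A_O$ is neutral. By \ref{surj}, applied to finite
unions of orbits, the map $S^1\to\prod_O A_O$ is surjective. The corresponding
quotient of $\cA^1$ is a product of neutral gerbes, hence neutral. All
characters of $S^1_{\bar F}$ are trivial on the kernel, which is therefore
unipotent (\ref{S1}). By \ref{unip} the gerbe $\cA^1$ is neutral, and so is
$\cA$.
\end{proof}

\subsection{The Derived Group}

\begin{proof}[Proof of Theorem \ref{exist}]
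Write $\cH$ as the limit of its quotients $\cH_i$ of finite type. By \ref{twist}
and \ref{smooth} their groups $G_i$, taken over $F^s$, are smooth and connected.
Consider the normal subgroups
\[ G_i\supset G_i^{(1)}\supset G_i^{(2)}\supset G_i^{(3)}, \]
where $G_i^{(1)}$ is the derived group, $G_i^{(2)}$ is the last term of the
derived series, and $G_i^{(3)}$ is the largest smooth connected unipotent normal
$F^s$-subgroup of $G_i^{(2)}$. They define quotients of $\cH_i$. For $j\geq i$
the group $G_j^{(n)}$ maps into $G_i^{(n)}$, and onto it if $n\leq2$. Putting
$\cH^{(n)}=\varprojlim\cH_i/G_i^{(n)}$ we obtain quotients
\[ \cH\longrightarrow\cH^{(3)}\longrightarrow\cH^{(2)}
      \longrightarrow\cH^{(1)}=\cA . \]

By \ref{comm} the last one has an $F'$-point. The group $G_i^{(1)}/G_i^{(2)}$ is
the derived group of a smooth connected solvable group, hence unipotent. So the
point lifts to $\cH^{(2)}$ by \ref{unip}.

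The fibre of $\cH^{(3)}$ over the lifted point is the limit of quotients with
groups $P_i=G_i^{(2)}/G_i^{(3)}$. These are perfect and pseudo-reductive. We
have $P_i^\sms=G_i^\sms$. Indeed $G_i^{(2)}$ maps onto $G_i^\sms$ over $\bar F$,
and over $\bar F$ the unipotent radical of a smooth connected normal subgroup is
its scheme-theoretic intersection with the unipotent radical of the ambient
group \cite[Prop.~A.4.8]{CGP}. By \ref{lift} the hypothesis of \ref{perfect} is
satisfied, so the point lifts to $\cH^{(3)}$.

The fibre of $\cH$ over this last point has the unipotent group
$\varprojlim G_i^{(3)}$, and is neutral by \ref{unip}.
\end{proof}

\section{The Field of Constants}

Let $E$ be a finite extension of $\ell(t)$, with $\ell$ algebraic over $k$. We
take $\ell$ to be algebraically closed in $E$.

\subsection{Constant {\it t}-Motifs}

\begin{void}\label{const}
Let $\cC$ be the category of pairs $(V,\pi)$ of a finite dimensional $F$-vector
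space and an automorphism that maps some $k[t]$-lattice onto itself. For every
$K$ and $\theta$ there is an exact tensor functor
\[ \cC\longrightarrow\tM(K),\qquad
   (V,\pi)\longmapsto(K(t)\otimes_F V,\ \tau\otimes\pi). \]
Forgetting $\pi$ identifies $\cC$ with the representations of an affine group
scheme $\Pi$ over $F$, in which the powers of $\pi$ are schematically dense. The
objects on which $\pi$ has finite order give a quotient $\Pi\to\hat\ZZ$ with
$\pi\mapsto1$. A fibre functor on $\cC$ over $E$ is a $\Pi$-torsor. It induces a
$\hat\ZZ$-torsor, that is, a character $\psi:G_E\to\hat\ZZ$.
\end{void}

\begin{proposition}\label{psi}
Let $r$ be a prime such that $\ell$ does not contain all the fields $k_{r^a}$.
For every fibre functor on $\cC$ over $E$ the component $\psi_r:G_E\to\ZZ_r$ of
$\psi$ is trivial.
\end{proposition}

As in Serre's observation on supersingular elliptic curves, the point is that a
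fibre functor forces certain algebras to split.

\begin{proof}
Let $m$ be a power of $r$, and call $u\in\bar F^\times$ a \emph{unit} if $u$ and
$u^{-1}$ are integral over $k[t]$.

\emph{Cyclic algebras.} For a unit $u$, the space $F(u)[T]/(T^m-u)$ with $\pi=T$
is an object of $\cC$ with an action of $F(u)$. It defines a representation
$\Pi_{F(u)}\to\GL_m$. As $\pi^m$ is a scalar, the composite to $\PGL_m$ factors
through $\ZZ/m$. The $\PGL_m$-torsor obtained in this way from $\psi\bmod m$ is
that of the cyclic algebra $(\psi\bmod m,\,u)$, or its opposite
\cite[\S 2.5]{GS}. It lifts to a $\GL_m$-torsor, so this algebra splits over
$E(u)$.

Write $E=E_0\ell$, where $E_0/F$ is finite and has a field of constants $\ell_0$
so large that all finite subextensions of $\ell/\ell_0$ have degree prime to
$r$. Then $\psi\bmod m$ is the restriction of a character
$\psi_1:G_{E_1}\to\ZZ/m$, with $E_1=E_0\ell_1$ and $\ell_1\subset\ell$ finite
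over $\ell_0$. Since $E(u)/E_1(u)$ is a union of extensions of degree prime to
$r$, the algebra $(\psi_1,u)$ splits over $E_1(u)$ for every unit $u$.

\emph{Local conditions.} Let $v$ be a place of $E_1$. By local class field
theory $\psi_1$ gives a character of $E_{1,v}^\times$. Its kernel $U_v$ is open,
and by the above it contains every unit that lies in $E_{1,v}$. Let $\cO_1$ be
the integral closure of $k[t]$ in $E_1$. For $a\in\cO_1$ the roots of
$T^2-aT+1$ are units.

Suppose that $v$ is finite, and let $c\neq\pm1$ have $|c|_v=1$. Then $c$ is a
simple root of $T^2-(c+c^{-1})T+1$. Approximating $c+c^{-1}$ by $a\in\cO_1$
gives units in $E_{1,v}$ arbitrarily close to $c$. So $c\in U_v$. Such $c$ are
dense among the elements of absolute value $1$, so $\psi_1$ is unramified at
$v$.

Suppose that $v$ lies over $\infty$. As $\cO_1$ is cocompact in
$\prod_{w\mid\infty}E_{1,w}$, every $c\in E_{1,v}$ lies within a fixed distance
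of some $a\in\cO_1$. If $|a|_v>1$, then $T^2-aT+1$ has a root $u\in E_{1,v}$
with $|u-a|_v<1$. So $u/c$ tends to $1$ as $|c|_v$ grows, and $U_v$ contains all
elements of large absolute value. Hence $U_v=E_{1,v}^\times$.

\emph{Conclusion.} By global class field theory $\psi_1$ factors through
$\Pic(\cO_1)$. Let $J$ be the Jacobian of $E_0$ over $\ell_0$. The image of
$J(\ell_1)$ in $\Pic(\cO_1)$ has index at most $[E_0:F]$. The $r$-primary part
of $J(\ell)$ is finite, since $G_{\ell_0}$ acts on the $r$-power torsion of $J$
through a group with an open pro-$r$ subgroup. So some power of $r$ that does
not depend on $m$ kills $\psi\bmod m$. It kills $\psi_r$, and therefore
$\psi_r=0$.
\end{proof}

\subsection{Fields of Definition of Fibre Functors}

\begin{theorem}\label{main}
Let $K$ be any field containing $k$, let $\theta\in K$ be arbitrary, and let
$k'$ be the algebraic closure of $k$ in $K$. Let $E$ be a finite extension of
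$\ell(t)$ with $\ell$ algebraic over $k$. The following are equivalent:
\begin{itemize}
\item $k'$ embeds in $E$;
\item $\Phi(K)$ has a fibre functor over $E$;
\item $\tM(K)$ has a fibre functor over $E$.
\end{itemize}
\end{theorem}

Taking $E=k(t)$ and using \ref{components} we obtain:

\begin{corollary}
$\tM(K)$ is tensor equivalent to the category of representations of an affine
group scheme $\Gamma$ over $k(t)$ if and only if $k$ is algebraically closed in
$K$. In that case $\Gamma$ is geometrically reduced and $\Gamma/\Gamma^0$ is an
inner form of $G_K$.\qed
\end{corollary}

\begin{proof}[Proof of the Theorem]
The first condition implies the second by \ref{exist}, and the second implies
the third by \ref{sub}.

Let $\omega$ be a fibre functor on $\tM(K)$ over $E$, and suppose that $k'$ does
not embed in $E$. Then there is a prime power $n$ with $k_n\subset K$ and
$k_n\not\subset E$. The pair $(k_n(t),\tau)$ is an algebra in $\cC$ on which
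$\Pi$ acts through $\ZZ/n$. Let $R_n$ be its image in $\tM(K)$. By \ref{psi},
applied to the pull-back of $\omega$ to $\cC$, we have $\psi\equiv0\bmod n$.
Hence
\begin{equation}\label{Rn}
 \omega(R_n)\cong k_n\otimes_k E
\end{equation}
as $E$-algebras. On the other hand $R_n=K(t)\otimes_k k_n$, and $\sigma$ acts on
$K\otimes_k k_n\cong K^n$ as the $q$-th power map, which fixes the idempotents.
So the algebra $R_n$ is a product of $n$ copies of $\1$. Thus
$k_n\otimes_k E\cong E^n$ and $k_n\subset E$, a contradiction.
\end{proof}

\begin{corollary}\label{noext}
Let $\theta$ be transcendental over $k$. The fibre functor $H_\an$ of
\cite[\S 3.2]{Tae} on analytically trivial $t$-motifs does not extend to
$\tM(K)$, not even after a finite extension of $k(t)$.
\end{corollary}

\begin{proof}
If $E/F$ is finite then \ref{psi} applies to all primes, so \eqref{Rn} holds for
every $n$ and every fibre functor $\omega$ on $\tM(K)$ over $E$. But $R_n$ is an
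Artin $t$-motif, and $H_\an$ is computed over an algebraically closed field
containing $K$. So $H_\an(R_n)\cong F^n$ for all $n$.
\end{proof}

\begin{remark}
Some restriction on $E$ is needed in the Theorem, as the $\lambda$-adic
realisations are fibre functors over completions of $k(t)$ whatever $k'$ is. We
do not determine which other fields carry a fibre functor.
\end{remark}

\end{document}
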